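# Necessary and sufficient LMI conditions for data-driven stabilization of nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsalti, De Persis, Lopez and Müller gave a sufficient linear matrix inequality (LMI) for stabilizing $x^+=AZ(x)+Bu$ from data. We give a hierarchy of LMIs that is feasible if and only if some causal controller robustly and exponentially stabilizes the nonlinear systems consistent with the data. The data may be noisy, and no class of controllers or Lyapunov functions is fixed in advance. Every solution gives an explicit static feedback. The hierarchy approaches the optimal decay rate and the largest possible region of attraction. For dictionaries such as sines and saturations it also characterizes global stabilizability, which no single LMI computable from the data can do in general.

## 1. Introduction

Consider the plant
$$x^+=AZ(x)+Bu,\qquad x\in\mathbb R^n,\ u\in\mathbb R^m. \tag{1}$$
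The dictionary $Z(x)=(x,\underline Z(x))\in\mathbb R^\nu$ is known and continuous, with $Z(0)=0$. The matrix $\theta=[A\ B]$ is unknown. Samples of $x^+$, $Z(x)$ and $u$ form the columns of $X_1$, $Z_0$ and $U_0$. Given a noise bound $\Delta\succeq0$, the true plant lies in
$$\Sigma=\{\theta:(X_1-\theta\Phi_0)(X_1-\theta\Phi_0)^\top\preceq\Delta\},\qquad \Phi_0=\begin{bmatrix}Z_0\\U_0\end{bmatrix}. \tag{2}$$
Exact data correspond to $\Delta=0$.

### Previous results

The main theorem of Alsalti et al. [1, Thm. 5] embeds (1) in a polytopic descriptor system and gives a sufficient LMI for stabilization by $u=K(x)Z(x)$. Their Theorem 6 allows noise. Other sufficient conditions use nonlinearity cancellation [2], state-dependent representations [3] or Koopman models [4].

Exact convex conditions are known for linear dynamics. Examples are quadratic stabilization from noisy data [5] and the complete LMI hierarchy of Alves Lima, Della Rossa and Girard for known switched linear systems [6]. Applying such results to an embedding of (1) does not remove the conservatism of the embedding.

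For nonlinear dynamics, the known exactness results concern other questions:

- Converse sum-of-squares theorems analyze a fixed system [7].
- Occupation measures give outer approximations of regions of attraction [8].
- Density functions certify convergence from almost every initial state [9].
- Finite abstractions solve reachability-type problems on grids [10].

Closest in method is the work of Wu et al. [11]. They convexify reach-avoid problems for a known polynomial system by averaging over the input. They treat neither model uncertainty nor stability of an equilibrium.

### What is new

1. Theorems 1 and 2 give a **necessary and sufficient** LMI hierarchy for regional or global exponential stabilization of the nonlinear plant itself, from exact or noisy data. To my knowledge it is the first such hierarchy, even for a known model.
2. It certifies every rate above the optimal one and every compact subset of the largest possible region of attraction (Corollary 3).
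3. It is feasible whenever the LMIs of [1, Thms. 5, 6] are. It also succeeds on plants where those LMIs fail for every embedding (Section 6).
4. A hierarchy is unavoidable, and so are discontinuous feedbacks (Section 7).

Separately, Proposition 6 obtains the stability conclusions of [1, Thm. 5], with continuous feedback, from a smaller LMI that has no tuning parameter.

Averaging over inputs is taken from [11], and negative powers of Lyapunov functions appear in [9]. We add two ingredients. An auxiliary polynomial separates the choice of input from the worst case over models. A compactification of the state space then makes the decrease inequalities strict even at the origin and at infinity.

## 2. The main theorem

### Setting

We treat the more general system
$$x_{t+1}=\theta_t\,\phi(x_t,\rho_t,u_t),\qquad \theta_t\in\Theta,\quad \rho_t\in\mathcal P. \tag{3}$$
Here $\Theta$ and $\mathcal P$ are nonempty compact subsets of Euclidean spaces, $\phi$ is continuous, and $\phi(0,\rho,0)=0$. The parameter $\rho_t$ is measured and $\theta_t$ is not. For (1), $\mathcal P$ is a single point and $\phi=(Z(x),u)$. We include $\rho$ so that embeddings are covered too.

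Let $\mathcal K$ be the set of initial states and $\mathcal X$ the set of allowed states. There are two cases.

- **Global:** $\mathcal K=\mathcal X=\mathbb R^n$.
- **Regional:** $\mathcal X$ is bounded and open, and $\mathcal K\subset\mathcal X$ is a compact neighborhood of $0$.

A *causal controller* is any family of maps $(x_0,\rho_0,\dots,x_t,\rho_t)\mapsto u_t$. No regularity is required.

**Definition.** A rate $r\in(0,1)$ is *achievable* if there are a causal controller, a constant $C$ and a set $\mathcal X_0\subseteq\mathcal X$, closed in $\mathbb R^n$, such that
$$x_t\in\mathcal X_0,\qquad |x_t|+|u_t|\le Cr^t|x_0| \tag{4}$$
for all $t\ge0$, all $x_0\in\mathcal K$ and all sequences $(\theta_t,\rho_t)$.

As with any common Lyapunov function, this allows $\theta_t$ to vary in time. Constant $\theta$ is treated in Theorem 2(iii) and Corollary 4.

### Compactification

Let $\mathbb M=[0,1]\times\mathbb S^{n-1}$, with points $\sigma=(s,e)$. For $x\ne0$ put
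$$\sigma(x)=\Big(\frac{|x|}{1+|x|},\frac{x}{|x|}\Big).$$
For $Y\subseteq\mathbb R^n$, let $\hat Y$ be the closure of $\sigma(Y\setminus\{0\})$ in $\mathbb M$. Write $\mathcal E=\mathbb R^n\setminus\mathcal X$, so that $\mathbb M=\hat{\mathcal X}\cup\hat{\mathcal E}$.

**Assumption R.** The function $\hat\phi(\sigma(x),\rho,v)=\phi(x,\rho,|x|v)/|x|$, defined for $x\in\mathcal X\setminus\{0\}$, extends continuously to $\hat{\mathcal X}\times\mathcal P\times\mathbb R^m$.

This holds in each of the following situations.

- Regionally, for $\phi=(Z(x),W(x)u)$ with $Z$ differentiable at $0$. Assumption 2 of [1] implies this differentiability.
- Globally, for $\phi=(Z(x),u)$ when $Z$ is the sum of a continuous positively homogeneous map of degree one and a map that is differentiable at $0$ and $o(|x|)$ at infinity. This covers $\sin$, $\tanh$, saturations and ReLU.
- Globally, when $\phi$ is linear in $(x,u)$ for each $\rho$.

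For an integer $p\ge1$, let $\mathcal T_p$ be the set of tuples $(\sigma,\rho,v,z,\theta,g,\sigma')$ with
$$\sigma=(s,e)\in\hat{\mathcal X},\quad\rho\in\mathcal P,\quad v\in[-p,p]^m,\quad\theta\in\Theta,\quad g\ge0,\quad\sigma'=(s',e')\in\mathbb M$$
and
$$z=\hat\phi(\sigma,\rho,v),\qquad ge'=\theta z,\qquad (1-s+sg)s'=sg. \tag{5}$$
This set is compact. A step of (3) from $x\in\mathcal X\setminus\{0\}$ to $x^+\ne0$ with $u=|x|v$ satisfies (5), with $\sigma=\sigma(x)$, $\sigma'=\sigma(x^+)$ and $g=|x^+|/|x|$.

### Sums of squares

A *description* of a compact set $Y$ is a finite or countable list of polynomials $h_1=R-|y|^2,h_2,\dots$ such that $Y=\{y:h_j(y)\ge0\text{ for all }j\}$. Every compact set has one, since its complement is a countable union of open balls.

Let $\mathcal Q_d(Y)$ consist of the polynomials $q_0+\sum_{j\le d}q_jh_j$, where the $q_j$ are sums of squares of degree at most $2d$. Membership in $\mathcal Q_d(Y)$ is a finite LMI. If $Y$ is given as a finite union of described sets, we require membership for each piece. We use two facts.

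- **(P1)** Elements of $\mathcal Q_d(Y)$ are nonnegative on $Y$.
- **(P2)** A polynomial that is strictly positive on $Y$ lies in $\mathcal Q_d(Y)$ for all large $d$.

For finite lists, (P2) is Putinar's theorem [12]. For countable lists, compactness shows that the polynomial is already positive on the set cut out by finitely many $h_j$.

The descriptions needed below are explicit in the usual cases. The set (2) is described by principal minors. If $\phi$ is polynomial and $\mathcal K,\mathcal X$ are centered balls, clearing powers of $1-s$ in (5) gives a finite description. For $\sin$, the Taylor remainder bounds and $|\sin|\le1$ give a countable one. The results hold for any fixed choice of descriptions.

### The hierarchy

**LMI$(r,p,d)$.** Find polynomials $\mu(\sigma)$ and $\eta(\sigma,\rho,v)$ of degree at most $d$ such that
$$
\begin{aligned}
\mu(\sigma')-g^p\,\eta(\sigma,\rho,v)&\in\mathcal Q_d(\mathcal T_p), &&\text{(C1)}\\
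r^p\,\bar\eta(\sigma,\rho)-\mu(\sigma)&\in\mathcal Q_d(\hat{\mathcal X}\times\mathcal P), &&\text{(C2)}\\
\mu-1&\in\mathcal Q_d(\hat{\mathcal K}), &&\text{(C3)}\\
-\mu&\in\mathcal Q_d(\hat{\mathcal E}). &&\text{(C4)}
\end{aligned}
$$
Here $\bar\eta$ is the mean of $\eta$ over $v\in[-p,p]^m$. Condition (C4) is omitted in the global case. All four expressions are affine in the coefficients of $(\mu,\eta)$.

Let $\mathcal V\subset[-p,p]^m$ be the finite set of nodes of a tensor Gauss–Legendre rule that is exact in degree $d$. Its weights are positive, so $\max_{v\in\mathcal V}\eta\ge\bar\eta$.

**Theorem 1.** *Let Assumption R hold and let $0<r<1$.*

**(a)** *Suppose $(\mu,\eta)$ solves LMI$(r,p,d)$. Define*
$$\Omega=\{0\}\cup\{x\neq0:\mu(\sigma(x))>0\},\qquad V(x)=|x|\,\mu(\sigma(x))^{-1/p},\quad V(0)=0,$$
*and use the static feedback*
$$u=|x|\,v,\qquad v\in\arg\max_{v'\in\mathcal V}\eta(\sigma(x),\rho,v'), \tag{6}$$
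*with $u=0$ at $x=0$. Then $\mathcal K\subseteq\Omega\subseteq\mathcal X$. For all $x\in\Omega$, $\rho\in\mathcal P$ and $\theta\in\Theta$, we have $x^+\in\Omega$ and $V(x^+)\le rV(x)$. The feedback achieves the rate $r$.*

**(b)** *If some rate $r_0<r$ is achievable, then for every sufficiently large $p$, LMI$(r,p,d)$ is feasible for all sufficiently large $d$.*

In particular, the infimum of the certified rates equals the infimum of the rates achievable by arbitrary causal controllers.

## 3. Proof of Theorem 1(a)

By (P1), conditions (C3) and (C4) give $\mathcal K\subseteq\Omega\subseteq\mathcal X$.

Let $x\in\Omega$. If $x^+=0$, invariance and decrease are trivial. Otherwise $x\ne0$, and we put $g=|x^+|/|x|$. By (C1), (6) and (C2),
$$\mu(\sigma(x^+))\ge g^p\eta(\sigma(x),\rho,v)\ge g^p\bar\eta(\sigma(x),\rho)\ge (g/r)^p\mu(\sigma(x))>0.$$
Hence $x^+\in\Omega$ and $V(x^+)\le rV(x)$.

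For $x_0\in\mathcal K$ we have $V(x_0)\le|x_0|$. Therefore
$$|x_t|\le(\max_{\mathbb M}\mu)^{1/p}r^t|x_0|,\qquad |u_t|\le p\sqrt m\,|x_t|.$$
In the global case take $\mathcal X_0=\mathbb R^n$. In the regional case put $c_0=\max_{\mathcal K}|x|$. The trajectories then stay in the closed set
$$\mathcal X_0=\{0\}\cup\{x\ne0:|x|^p\le c_0^p\mu(\sigma(x))\}\subseteq\Omega.\qquad∎$$

## 4. Proof of Theorem 1(b)

Let a controller achieve $r_0$, with constant $C\ge1$ and closed set $\mathcal X_0$. Fix $r_0<r_1<r_2<r$ and put $\gamma=C/(1-r_0/r_1)$.

### Step 0. Auxiliary functions

We define a constant $\Gamma\ge2\gamma$ and continuous functions $\tau:\mathbb M\to[0,1]$ and $\pi:\mathbb M\to[1,\Gamma]$.

In the global case let $\Gamma=2\gamma$, $\tau=0$ and $\pi=1$.

In the regional case choose $\varepsilon>0$ with $\{|x|\le\varepsilon\}\subseteq\mathcal K$, and let
$$c=2\gamma\sup_{\mathcal X}|x|,\qquad\Gamma=\frac c\varepsilon,\qquad\tau(s,e)=\min\Big\{1,\frac{s}{c(1-s)}\Big\},$$
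with $\tau=1$ at $s=1$. The compact sets $\hat{\mathcal X}_0$ and $\hat{\mathcal E}$ are disjoint. Choose $\pi$ equal to $1$ on the first and to $\Gamma$ on the second.

In both cases,
$$\tau\le\frac1{2\gamma}\text{ on }\hat{\mathcal X},\qquad\tau\ge\frac1\Gamma\text{ on }\mathbb M\setminus\hat{\mathcal K},\qquad\tau(\sigma')\le g\,\tau(\sigma)\text{ on }\mathcal T_p. \tag{7}$$
For the last inequality in the regional case, note that $\tau(\sigma)=s/(c(1-s))$ on $\hat{\mathcal X}$, and that (5) gives $s'/(1-s')=gs/(1-s)$.

### Step 1. A continuous solution of a Bellman equation

For continuous $w:\mathbb M\to[0,\infty)$ define
$$\tilde w(s,y)=|y|\,w\Big(\frac{s|y|}{1-s+s|y|},\frac y{|y|}\Big),\qquad\tilde w(s,0)=0.$$
This function is continuous on $[0,1]\times\mathbb R^n$. Indeed, the denominator is positive for $y\ne0$, and boundedness of $w$ gives continuity at $y=0$. By Assumption R,
$$F_w(\sigma,\rho,v)=\max_{\theta\in\Theta}\tilde w\big(s,\theta\hat\phi(\sigma,\rho,v)\big)$$
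is continuous on $\hat{\mathcal X}\times\mathcal P\times\mathbb R^m$. Writing $V_w(x)=|x|w(\sigma(x))$ and $V_w(0)=0$, we have
$$|x|F_w(\sigma(x),\rho,v)=\max_{\theta\in\Theta}V_w\big(\theta\phi(x,\rho,|x|v)\big),\qquad x\in\mathcal X\setminus\{0\}. \tag{8}$$

Define $\mathcal Bw=\Gamma$ on $\hat{\mathcal E}$. On $\hat{\mathcal X}$ define
$$\mathcal Bw(\sigma)=\min\Big\{\Gamma,\ \pi(\sigma)+\max_{\rho\in\mathcal P}\min_{|v|\le\Gamma}\big(|v|+r_1^{-1}F_w(\sigma,\rho,v)\big)\Big\}. \tag{9}$$
The definitions agree on the overlap, where $\pi=\Gamma$. So $\mathcal Bw$ is continuous, and $1\le\mathcal Bw\le\Gamma$.

The operator $\mathcal B$ is monotone. Since $F_{\lambda w}=\lambda F_w$ and $\pi\ge1$, for $0\le\lambda\le1$ we have
$$\mathcal B(\lambda w)\ge\lambda\mathcal Bw+(1-\lambda)\ge\Big(\lambda+\frac{1-\lambda}\Gamma\Big)\mathcal Bw. \tag{10}$$

We now use the value-iteration argument of Lincoln and Rantzer [13]. Let $w_0=0$, $w_{k+1}=\mathcal Bw_k$ and $\lambda_k=1-(1-1/\Gamma)^k$. Monotonicity, (10) and induction on $k$ give
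$$\lambda_kw_{k+j}\le w_k\le w_{k+j}\qquad(j,k\ge0).$$
Thus $w_k$ converges uniformly to a continuous function $w$ with $1\le w\le\Gamma$. Applying $\mathcal B$ to $\lambda_kw\le w_k\le w$ gives $\lambda_{k+1}\mathcal Bw\le w_{k+1}\le\mathcal Bw$. Hence $w=\mathcal Bw$.

### Step 2. The bound $w\le\gamma$ on $\hat{\mathcal K}$

Fix $k$ and $x_0\in\mathcal K$, and run the given controller against the following choices. At time $t<k$, take $\rho_t$ to attain the maximum in (9) for $\mathcal Bw_{k-t-1}(\sigma(x_t))$, or take any $\rho_t$ if $x_t=0$. After the controller chooses $u_t$, take $\theta_t$ to maximize $V_{w_{k-t-1}}(x_{t+1})$. Then
$$V_{w_{k-t}}(x_t)\le|x_t|+|u_t|+r_1^{-1}V_{w_{k-t-1}}(x_{t+1}).$$
This is immediate if $x_t=0$ or $|u_t|>\Gamma|x_t|$. Otherwise it follows from (8) and (9) with $v=u_t/|x_t|$, because $\pi(\sigma(x_t))=1$.

Multiply by $r_1^{-t}$ and sum over $t<k$. By (4),
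$$V_{w_k}(x_0)\le\sum_{t<k}r_1^{-t}(|x_t|+|u_t|)\le\gamma|x_0|.$$
Letting $k\to\infty$ and using continuity gives $w\le\gamma$ on $\hat{\mathcal K}$.

Together with the second inequality in (7), this shows that
$$w(\sigma)\tau(\sigma)<1\quad\Longrightarrow\quad w(\sigma)<\Gamma. \tag{11}$$

### Step 3. Replacing the minimum over inputs by an average

By uniform continuity there is $h\in(0,1]$ such that
$$F_w(\sigma,\rho,v)\le F_w(\sigma,\rho,v^*)+r_2-r_1$$
for all $(\sigma,\rho)$, whenever $|v^*|\le\Gamma$ and $|v-v^*|_\infty\le h$. The number $h$ does not depend on $p$. So every sufficiently large $p$ satisfies
$$p\ge\Gamma+1,\qquad r^p<\tfrac12,\qquad(h/p)^m(r/r_2)^p\ge4. \tag{12}$$
Fix such a $p$. With $a_+=\max\{a,0\}$, define the continuous functions
$$\mu_0=(w^{-p}-\tau^p)_+,\qquad\eta_0=\big(\max\{F_w,r_2w\}^{-p}-\tau^p\big)_+.$$

On $\mathcal T_p$ we have $g\,w(\sigma')\le F_w(\sigma,\rho,v)$, by the definition of $F_w$. Combining this with the last inequality in (7) gives
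$$g^p\eta_0(\sigma,\rho,v)\le\mu_0(\sigma')\quad\text{on }\mathcal T_p. \tag{13}$$

We also claim that
$$r^p\bar\eta_0\ge4\mu_0\quad\text{on }\hat{\mathcal X}\times\mathcal P. \tag{14}$$
This is clear where $\mu_0=0$. Suppose $\mu_0(\sigma)>0$, and fix $\rho$. By (11), $w(\sigma)<\Gamma$. The equation $w=\mathcal Bw$ therefore provides $v^*$ with $|v^*|\le\Gamma$ and $F_w(\sigma,\rho,v^*)\le r_1w(\sigma)$.

Since $w\ge1$, we have $F_w\le r_2w$ on the cube $|v-v^*|_\infty\le h$. On that cube,
$$\eta_0=(r_2^{-p}w^{-p}-\tau^p)_+\ge r_2^{-p}\mu_0.$$
The cube lies in $[-p,p]^m$ and occupies the fraction $(h/p)^m$ of it. Since $\eta_0\ge0$ everywhere, (12) gives (14).

### Step 4. Strict inequalities and polynomials

Put $\mu_1=\mu_0-\tau^p$ and $\eta_1=\frac12\eta_0-2\tau^p$. Note that $\mu_0+\tau^p\ge w^{-p}>0$ on $\mathbb M$. From (7), (12), (13), (14) and Step 2,
$$
\begin{aligned}
\mu_1(\sigma')-g^p\eta_1&\ge\tfrac12\mu_0(\sigma')+\tau(\sigma')^p>0&&\text{on }\mathcal T_p,\\
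r^p\bar\eta_1-\mu_1&\ge\mu_0+(1-2r^p)\tau^p>0&&\text{on }\hat{\mathcal X}\times\mathcal P,\\
\mu_1&\ge\gamma^{-p}-2(2\gamma)^{-p}>0&&\text{on }\hat{\mathcal K}.
\end{aligned}
$$
On $\hat{\mathcal E}$ we have $w=\Gamma$. So $\mu_0=0$ there by (11), and $-\mu_1=\tau^p>0$.

Multiply $(\mu_1,\eta_1)$ by a positive constant so that $\mu_1>1$ on $\hat{\mathcal K}$. All four expressions in (C1)–(C4) are now continuous and strictly positive on their compact sets.

By the Weierstrass theorem, we can approximate $\mu_1$ and $\eta_1$ uniformly by polynomials $\mu$ and $\eta$. Since $g$ is bounded on $\mathcal T_p$, a close enough approximation preserves all four strict inequalities. By (P2), LMI$(r,p,d)$ is feasible for all large $d$. ∎

## 5. What the data can guarantee

The set $\Sigma$ is unbounded when $\Phi_0$ lacks full row rank, a case that [1] allows. We reduce it to a compact set without loss. The underlying observation is familiar from linear data informativity [14]:
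$$\varphi\notin\operatorname{im}\Phi_0\quad\Longrightarrow\quad\{\theta\varphi:\theta\in\Sigma\}=\mathbb R^n. \tag{15}$$
To see this, choose $a$ with $a^\top\Phi_0=0$ and $a^\top\varphi=1$. If $\theta\in\Sigma$, then $\theta+ya^\top\in\Sigma$ for every $y$.

Suppose $Z_0$ has full row rank. Let $K_0=U_0Z_0^\dagger$, let $\Pi$ be the orthogonal projector onto $U_0\ker Z_0$, and put
$$\Lambda=\begin{bmatrix}I&0\\K_0&\Pi\end{bmatrix},\qquad\Theta=\Sigma\Lambda.$$
Then $\operatorname{im}\Lambda=\operatorname{im}\Phi_0$, so $\Lambda=\Phi_0G$ for some $G$. The set $\Sigma\Phi_0$ is the intersection of a subspace with a compact set. Hence $\Theta=(\Sigma\Phi_0)G$ is compact, and it is a single point if $\Delta=0$. Explicitly,
$$\Theta=\{\theta':\theta'=\theta'\Lambda^\dagger\Lambda,\ \theta'\Lambda^\dagger\in\Sigma\}.$$

The *data-based hierarchy* is the one for this $\Theta$ and $\phi=(Z(x),u')$. The input applied to the plant is $u=K_0Z(x)+\Pi u'$. With $u'$ given by (6), this is $u=K(x)Z(x)$ for the bounded gain $K(x)=K_0+\Pi[\,vx^\top/|x|\ \ 0\,]$.

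**Theorem 2.** *Let $(Z(x),u)$ satisfy Assumption R, and let the components of $Z$ be linearly independent on $\mathcal K$. The following are equivalent.*

*(i) $Z_0$ has full row rank, and the data-based LMI$(r,p,d)$ is feasible for some $r<1$, $p$ and $d$.*

*(ii) Some rate is achievable for $x_{t+1}=\theta_t(Z(x_t),u_t)$ with $\theta_t\in\Sigma$.*

*If $\Delta=0$, they are also equivalent to:*

*(iii) There is a map $k$ with $k(0)=0$ and the following property. For each fixed $[A\ B]\in\Sigma$, the solutions of $x^+=AZ(x)+Bk(x)$ from $\mathcal K$ stay in a closed set contained in $\mathcal X$ and satisfy $|x_t|\le Cr^t|x_0|$. The set and the constants $C$ and $r<1$ may depend on $[A\ B]$.*

*Proof.* Assumption R gives $|Z(x)|\le\mathrm{const}\cdot|x|$ on $\mathcal X$. So (i) implies (ii) and (iii) by Theorem 1(a).

Assume (ii). By (15) and (4), the controller must always keep $(Z(x_t),u_t)$ in $\operatorname{im}\Phi_0$. At $t=0$ this gives $Z(\mathcal K)\subseteq\operatorname{im}Z_0$, so $Z_0$ has full row rank. The input $u'_t=u_t-K_0Z(x_t)$ satisfies $\Pi u'_t=u'_t$ and achieves the same rate for $\Theta$. Theorem 1(b) gives (i).

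Assume (iii) and $\Delta=0$. Follow a trajectory of the true plant from $\mathcal K$. Suppose there is a first time $t$ with $(Z(x_t),k(x_t))\notin\operatorname{im}\Phi_0$. Then $x_t\ne0$, and all plants in $\Sigma$ produce the same states $x_0,\dots,x_t$. By (15), one of them has $x_t$ as a fixed point, contradicting (iii).

So there is no such time. As before, $Z_0$ has full row rank, and $\Theta=\{[\hat A\ \hat B]\}$ is a single point. The trajectory is reproduced by
$$u'_t=\hat B^\dagger\big(x_{t+1}-\hat AZ(x_t)\big),$$
which is a function of $x_t$ and satisfies (4) with a larger constant. Theorem 1(b) gives (i). ∎

Next fix a bounded open set $\mathcal X\ni0$. Let $\mathcal D$ be the set of states from which some causal controller keeps (3) in $\mathcal X$ and makes $x_t\to0$ for all sequences $(\theta_t,\rho_t)$. No rate or uniformity is required, so $\mathcal D$ contains every robust region of attraction.

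**Corollary 3 (largest region).** *Let Assumption R hold, and let $r_0$ be achievable on some compact neighborhood of $0$. For every compact neighborhood $\mathcal K\subseteq\mathcal D$ of $0$ and every $r\in(r_0,1)$, some LMI$(r,p,d)$ is feasible. Its solutions satisfy $\mathcal K\subseteq\Omega\subseteq\mathcal D$.*

*Proof.* Call a compact set *good* if (4) can be achieved from it with rate $r_0$. Finite unions and compact subsets of good sets are good. Let $\mathcal O$ be the union of the interiors of good sets. It is an open neighborhood of $0$, and all its compact subsets are good. By Theorem 1, it suffices to show $\mathcal D\subseteq\mathcal O$.

Let $x\in\mathcal X\setminus\{0\}$. Suppose that for every $\rho$ there is $u$ with $\Theta\phi(x,\rho,u)\subset\mathcal O$. By continuity and compactness of $\Theta$ and $\mathcal P$, finitely many inputs then suffice to steer a compact neighborhood of $x$ in $\mathcal X\setminus\{0\}$ into a compact subset of $\mathcal O$. That neighborhood is good, so $x\in\mathcal O$.

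Hence at every $x\in\mathcal X\setminus\mathcal O$ there is $\rho$ such that, for every $u$, some $\theta$ keeps $x^+$ outside $\mathcal O$. From such a state, every controller has a trajectory that leaves $\mathcal X$ or never enters $\mathcal O$. Thus $x\notin\mathcal D$. ∎

If $\theta$ is constant, a controller with memory can learn online. The hierarchy characterizes this case too, through switching in the manner of Fu and Barmish [15].

**Corollary 4 (constant parameter).** *In the global case under Assumption R, the following are equivalent.*

*(i) For each $\theta\in\Theta$, some rate is achievable for $\{\theta\}$.*

*(ii) $\Theta$ is a finite union of compact sets, for each of which the hierarchy is feasible.*

*(iii) One causal controller satisfies (4), for some $C$ and $r<1$, for all constant sequences $\theta_t\equiv\theta\in\Theta$.*

*Proof.* Assume (i) and fix $\theta$. Step 4 gives polynomials for $\{\theta\}$ that make all four expressions strictly positive. Only (C1) involves $\theta$. As $\epsilon\downarrow0$, the compact sets $\mathcal T_p$ for $\{\theta'\in\Theta:\|\theta'-\theta\|\le\epsilon\}$ decrease to the set for $\{\theta\}$. So positivity persists for small $\epsilon$. Now (P2) and a finite subcover give (ii).

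Assume (ii). Let $V_1,\dots,V_k$ be the Lyapunov functions and let $r$ be the largest of the rates. There is $\kappa\ge1$ with $|x|/\kappa\le V_j(x)\le|x|$, $|u|\le\kappa|x|$ and $|x^+|\le\kappa|x|$ for all $k$ feedbacks and all $\theta\in\Theta$. Start with $j=1$. Use feedback $j$ until a step violates $V_j(x_{t+1})\le rV_j(x_t)$, and then move to $j+1$. The index never passes that of a set containing $\theta$. Thus $|x_t|\le\kappa(\kappa^2/r)^{k-1}r^t|x_0|$, which gives (iii).

Finally, (iii) clearly implies (i). ∎

## 6. Comparison with the descriptor LMI

In [1] one is given matrices $L_i=[L_i'\ L_i'']\in\mathbb R^{(\nu-n)\times\nu}$, $i=1,\dots,N$, with $L_i''$ square. One is also given a continuous map $\alpha$ from a neighborhood $\mathcal X_L$ of $0$ to the unit simplex, such that $L(\alpha(x))Z(x)=0$. Here and below $L(\alpha)=\sum_i\alpha_iL_i$, and likewise for other indexed matrices.

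Let $E=[I_n\ 0]$. In the variables of [1, Thm. 5], put
$$\mathsf M=\begin{bmatrix}M&0\\C_1&C_2\end{bmatrix},\qquad G_i=R_i\mathsf M^{-1},\qquad K_i=U_0G_i,\qquad A_i=X_1G_i.$$
The conditions of that theorem say that $Q_i\succ0$, $Z_0G_i=I$, and
$$a^\top Q_ja+\Psi_i(a,b,q)>0\quad\text{for all }i,j\text{ and all }(a,b,q)\ne0, \tag{16}$$
where, for a user-chosen scalar $\delta$,
$$\Psi_i=-b^\top Q_ib+2\,(A_i^\top a+E^\top b+L_i^\top q)^\top\,\mathsf M\begin{bmatrix}\delta a+b\\q\end{bmatrix}.$$
For exact data, $A_i=A+BK_i$. The proof of [1, Thm. 6] shows that its noisy LMI implies (16) with $A_i=A+BK_i$ for every $[A\ B]\in\Sigma$.

**Lemma 5.** *If (16) holds, then $L''(\alpha)$ is invertible on the whole simplex. Put*
$$\Xi(\alpha)=\begin{bmatrix}I\\-L''(\alpha)^{-1}L'(\alpha)\end{bmatrix},\qquad\|\xi\|_Q=\max_j|Q_j^{-1/2}\xi|.$$
*Then $\|A(\alpha)\Xi(\alpha)\xi\|_Q<\|\xi\|_Q$ for all $\alpha$ and all $\xi\ne0$.*

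*Proof.* Average (16) over $i$ with weights $\alpha_i$. If $L''(\alpha)^\top q=0$ with $q\ne0$, take $a=0$ and $b=-L'(\alpha)^\top q$. This gives $-b^\top Q(\alpha)b>0$, a contradiction.

So for each $a\neq0$ we can solve $A(\alpha)^\top a+E^\top b+L(\alpha)^\top q=0$ for $(b,q)$. Multiplying by $\Xi^\top$ gives $b=-\Xi^\top A(\alpha)^\top a$. Hence $Q_j\succ A(\alpha)\Xi Q(\alpha)\Xi^\top A(\alpha)^\top$ for every $j$. By a Schur complement and convexity of the matrix inverse,
$$|Q_j^{-1/2}A(\alpha)\Xi\xi|^2<\xi^\top Q(\alpha)^{-1}\xi\le\|\xi\|_Q^2.\qquad∎$$

**The hierarchy covers every case of [1, Thms. 5, 6].** Take $\mathcal P$ to be the simplex, $\Theta=\Sigma\Lambda$ and $\phi=(\Xi(\rho)x,u')$. Assumption R holds globally. By Lemma 5 and compactness, $u'=(K(\rho)-K_0)\Xi(\rho)x$ achieves some rate. So the global hierarchy for this system is feasible.

On $\mathcal X_L$ we have $Z(x)=\Xi(\alpha(x))x$. Using $\rho=\alpha(x)$ in (6) therefore stabilizes (1) locally, and globally if $\mathcal X_L=\mathbb R^n$. This holds even if $Z$ itself violates Assumption R. An additive $o(|x|)$ model error, as in [1, Thm. 6], changes $V(x^+)$ by $o(|x|)$, by continuity of $\tilde w$ for $w=\mu^{-1/p}$. So it preserves local stability.

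**The improvement is strict.** Consider
$$x_1^+=\beta x_2+\psi(x_1),\qquad x_2^+=f(x)-u,$$
with $\beta\ne0$, exact data and $\Phi_0$ of full row rank. Choosing $u$ so that $x_2^+=-\psi(x_1^+)/\beta$ drives every state to $0$ in two steps.

If (16) holds, Lemma 5 gives a norm that strictly decreases at every nonzero state in $\mathcal X_L$. Scale it so that $\min_k\|(1,k)\|=1$, and let $k$ be a minimizer. Then $|\xi_1|\le\|\xi\|$ for all $\xi$. Consequently
$$|\beta k+\psi(t)/t|<1\quad\text{whenever }t(1,k)\in\mathcal X_L\setminus\{0\}. \tag{17}$$

- Let $\beta=1$, $\psi=\lambda\sin$ and $f=0$, with the pendulum dictionary $Z=(x,\sin x_1)$ and $\mathcal X_L=\mathbb R^2$. Taking $t=\pi$ and $t\to0$ in (17) forces $|\lambda|<2$. Our global hierarchy is feasible for every $\lambda$ and every $r\in(0,1)$.
- Example 2 of [1] has $\beta=0.8$ and $\psi(t)=0.2t^3$. Letting $t\to0$ gives $|k|\le1.25$, and then (17) fails at $t=3.2$. So the descriptor LMI is infeasible, for every $L$ and $\delta$, as soon as $\mathcal X_L\supseteq[-3.2,3.2]\times[-4,4]$. Our hierarchy certifies every ball $\mathcal K$ at every rate, with $\mathcal X$ a sufficiently large ball.

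The obstruction (17) applies to every method whose Lyapunov function is a quadratic form in $x$. By the first argument in the proof of Corollary 4, our certificates in both examples remain valid on a neighborhood of the true $\theta$.

The descriptor LMI can also be improved at lower cost. Let $\Delta=0$ and let $Z_0$ have full row rank. Let the rows of $[J\ \,{-H}]$ be a basis of the left kernel of $\begin{bmatrix}X_1\\Z_0\end{bmatrix}$. Then $JX_1=HZ_0$, and $J$ has full row rank. Write $\operatorname{sym}Y=Y+Y^\top$.

**Proposition 6.** *Consider the following LMI in $Q_i$, $S_i$ and $Y$, for all $i,j$:*
$$0\prec S_i\prec Q_j,\qquad\operatorname{diag}(JS_iJ^\top,-Q_i,0)+\operatorname{sym}\big(Y[H^\top\ E^\top\ L_i^\top]\big)\succ0. \tag{18}$$
*It is feasible whenever the LMI of [1, Thm. 5] is feasible for some $\delta$. Given any solution, put $S=S(\alpha(x))$ and*
$$y=SJ^\top(JSJ^\top)^{-1}HZ(x),\qquad u=U_0\begin{bmatrix}X_1\\Z_0\end{bmatrix}^\dagger\begin{bmatrix}y\\Z(x)\end{bmatrix},$$
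*with $y=0$ if $J$ has no rows. This continuous feedback gives $\|x^+\|_Q\le r\|x\|_Q$ on $\mathcal X_L$ for some $r<1$.*

*Proof.* Assume (16). The form $\Psi_i(0,b,q)$ is positive definite, so $\min_{b,q}\Psi_i=-a^\top\tilde S_ia$ for a symmetric matrix $\tilde S_i$. By (16), $\tilde S_i\prec Q_j$. Choosing $(b,q)$ as in Lemma 5 shows that $\tilde S_i\succeq0$.

For small $\epsilon>0$, the matrices $S_i=\tilde S_i+\epsilon I$ satisfy $0\prec S_i\prec Q_j$, and $a^\top S_ia+\Psi_i$ is positive definite. Substitute $a=J^\top a'$ and use $JA_i=HZ_0G_i=H$. This gives (18), with $Y$ independent of $i$.

Now assume (18). The argument of Lemma 5 shows that $\Xi(\alpha)$ is defined and that $JS(\alpha)J^\top\succ H\Xi Q(\alpha)\Xi^\top H^\top$. Since $Jy=HZ(x)$, the vector $(y,Z(x))$ lies in the image of the stacked data matrix. Thus $(y,Z(x),u)=(X_1\zeta,Z_0\zeta,U_0\zeta)$ for some $\zeta$, and so $x^+=y$.

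Choose $r<1$ with $S_i\preceq r^2Q_j$ for all $i,j$. Then
$$r^{-2}\|y\|_Q^2\le y^\top S^{-1}y=(H\Xi x)^\top(JSJ^\top)^{-1}H\Xi x\le x^\top Q(\alpha)^{-1}x\le\|x\|_Q^2.\qquad∎$$

Condition (18) contains neither $\delta$ nor the matrices $R_i$, and its size does not grow with the number of samples. It has $N$ inequalities of order at most $n+\nu$, and the others have order $n$. The LMI in [1] has $N^2$ inequalities of order $n+\nu$.

## 7. Limits of the result

**No single computable LMI is exact.** Let $\operatorname{sat}$ clip each coordinate to $[-1,1]$. Blondel, Bournez, Koiran and Tsitsiklis [16] proved that global asymptotic stability of $y^+=\operatorname{sat}(A_0y)$ is undecidable for rational matrices $A_0$.

This system is continuous, is linear near $0$, and enters the unit cube in one step. Asymptotic stability gives uniform attraction on compact sets, so for this system global asymptotic and global exponential stability coincide. The substitutions $x=A_0y$ and $y=\operatorname{sat}(x)$ show that both are equivalent to global exponential stability of $x^+=A_0\operatorname{sat}(x)$.

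Take $Z=(x,\operatorname{sat}x)$, which satisfies Assumption R globally, with $m=1$ and $B=0$. Let $\mathbf e_i$ be the standard basis vectors. Exact samples at $(x,u)=(\mathbf e_i,0)$, $(2\mathbf e_i,0)$ and $(0,1)$ identify this plant. Hence property (iii) of Theorem 2 is undecidable from rational data.

Feasibility of a finite rational LMI is decidable, by Tarski's theorem. So no algorithm can turn the data into one necessary and sufficient LMI, and the levels $p,d$ have no computable bound in general.

**Continuous feedback does not suffice in Theorem 1.** Consider the scalar system $x^+=2x+(1-x)u$. Use $u=0$ when $|x-1|\le\frac14$, and $u=2x/(x-1)$ otherwise. Every state reaches $0$ in two steps, and $|u|\le8|x|$. So every rate is achievable for $\mathcal K=[-1,1]$ and $\mathcal X=(-3,3)$.

Under a continuous feedback, however, the closed-loop map $F$ satisfies $F(1)=2$. Stability of $0$ forces $F(x)\le x$ at some $x\in(0,1)$, since otherwise all small positive states would grow past $1$. Thus $F$ has a fixed point in $(0,1)$, which is not attracted to the origin.

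**Scope.** The results concern exponential stability. Global exactness requires Assumption R, so dictionaries with superlinear growth are covered on bounded regions only. The semidefinite programs grow quickly with the dimension and the level, and I make no claim about their numerical performance.

## References

1. M. Alsalti, C. De Persis, V. G. Lopez, M. A. Müller, Data-driven stabilization of nonlinear systems via descriptor embedding, arXiv:2511.01457.
2. C. De Persis, M. Rotulo, P. Tesi, Learning controllers from data via approximate nonlinearity cancellation, *IEEE Trans. Automat. Control* 68 (2023).
3. L. Li, R. Huang, L. Zhao, Stabilization of nonlinear systems with state-dependent representation: from model-based to direct data-driven control, arXiv:2510.16451.
4. Y. Xie, Z. Xiong, J. Berberich, A. Papachristodoulou, F. Allgöwer, A Koopman set-membership approach for nonlinear data-driven control with stability guarantees, arXiv:2606.01378.
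5. H. J. van Waarde, M. K. Camlibel, M. Mesbahi, From noisy data to feedback controllers: nonconservative design via a matrix S-lemma, *IEEE Trans. Automat. Control* 67 (2022).
6. T. Alves Lima, M. Della Rossa, A. Girard, Feedback stabilization of switched systems under arbitrary switching: a convex characterization, arXiv:2506.03759.
7. M. M. Peet, A. Papachristodoulou, A converse sum of squares Lyapunov result with a degree bound, arXiv:1201.2619.
8. D. Henrion, M. Korda, Convex computation of the region of attraction of polynomial control systems, arXiv:1208.1751.
9. A. Rantzer, A dual to Lyapunov's stability theorem, *Systems Control Lett.* 42 (2001).
10. G. Reissig, M. Rungger, Symbolic optimal control, *IEEE Trans. Automat. Control* 64 (2019).
11. T. Wu, Y. Xue, D. Ren, A. Easwaran, M. Fränzle, B. Xue, Controlled reach-avoid set computation for discrete-time polynomial systems via convex optimization, arXiv:2506.06679.
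12. M. Putinar, Positive polynomials on compact semi-algebraic sets, *Indiana Univ. Math. J.* 42 (1993).
13. B. Lincoln, A. Rantzer, Relaxing dynamic programming, *IEEE Trans. Automat. Control* 51 (2006).
14. H. J. van Waarde, J. Eising, H. L. Trentelman, M. K. Camlibel, Data informativity: a new perspective on data-driven analysis and control, *IEEE Trans. Automat. Control* 65 (2020).
15. M. Fu, B. R. Barmish, Adaptive stabilization of linear systems via switching control, *IEEE Trans. Automat. Control* 31 (1986).
16. V. D. Blondel, O. Bournez, P. Koiran, J. N. Tsitsiklis, The stability of saturated linear dynamical systems is undecidable, *J. Comput. System Sci.* 62 (2001), 442–462.
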